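\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\dist{\delta}

\title{\bf Minimum Cuts and Maximum Flows in Undirected Planar Graphs by Searching One Fixed Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Italiano and Sankowski showed that a minimum $s$-$t$ cut and a maximum $s$-$t$ flow in an undirected planar graph can be computed in $O(n\log\log n)$ time. We give a simpler proof of both bounds. First, we replace Reif's recursion by a loop of $O(\log n)$ shortest path searches in a graph that never changes. Second, we speed up most of these searches by adding one pruning rule to Dijkstra's algorithm, with no need for the Fakcharoenphol--Rao data structure or for clusters with several holes. Third, we obtain a maximum flow from one more search. The algorithms are deterministic and allow arbitrary non-negative real capacities.
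\end{abstract}

\section{Introduction}

Planar networks have had their own cut and flow algorithms since the work of Ford and Fulkerson~\cite{FF}, largely because cuts in a planar graph are cycles in its dual. When $s$ and $t$ share a face, Hassin~\cite{Hassin} obtained a maximum flow from one shortest path computation in the dual. For arbitrary $s$ and $t$ in an undirected graph, Itai and Shiloach~\cite{ItaiShiloach} reduced the minimum cut problem to one such computation for each vertex of a dual path. Reif~\cite{Reif} split the graph along the cycle found for the middle vertex and recursed on both sides, which took $O(n\log^2 n)$ time. Hassin and Johnson~\cite{HJ} recovered a maximum flow by sweeping through the resulting nested cycles. Faster shortest path algorithms~\cite{Frederickson,HKRS} lowered both bounds to $O(n\log n)$.

In 2010 the bound $O(n\log\log n)$ was reached for cuts by Wulff-Nilsen~\cite{WN}, and for cuts and flows by Italiano and Sankowski~\cite{IS}. A joint version with Nussbaum followed~\cite{INSW}; see also Erickson's notes~\cite{Erickson}. The bound is still the best known~\cite{FGMPP}. These proofs run Reif's recursion on a compressed graph. They need a division into clusters with few holes, the data structure of Fakcharoenphol and Rao~\cite{FR}, a way to split the compressed graph along a cycle, and a bound on the overlap of the parts. In addition, \cite{IS} develops a theory of cuts along non-shortest and non-simple paths, while \cite{WN}, the simplest earlier proof that we know, has to expand many overlapping compressed paths in linear time. For flows, the Hassin--Johnson sweep must be accelerated as well. The proof below has none of these steps.

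Our first and main simplification is that we never compute the nested cycles. The minimum cut capacity is the least diagonal entry of a Monge matrix of distances. If both end entries are known in each of several row segments that form a staircase, then one search from many sources, with suitable initial labels, reveals all these segments at once. Five searches therefore double the resolution at which the diagonal is known (Section~\ref{sec:cuts}). There are no subproblems, and ties between shortest paths play no role in this argument.

The second simplification concerns the early rounds, which involve few terminals. As in~\cite{WN}, we run them on dense distance graphs~\cite{FR}. Since our graph is fixed and all terminals lie on one face, each cluster can absorb whatever it surrounds. A pruning rule and a binary heap then make Dijkstra's algorithm fast enough (Section~\ref{sec:clusters}). The third simplification is that the formula for the initial labels also yields a maximum flow (Section~\ref{sec:flows}).

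Besides textbook algorithms, we rely on three general tools, each stated where it is used: linear-time planar shortest paths~\cite{HKRS}, Frederickson's original $r$-division~\cite{Frederickson}, and multiple-source shortest paths. For the last one, earlier proofs use Klein's algorithm~\cite{Klein}; we use the version of Das {\it et al.}~\cite{DKPW}, which needs no dynamic trees. The dynamic algorithms of~\cite{IS} are a separate result and are not treated here.

Some of our steps have relatives in other areas. The labels in Lemma~\ref{lem:staircase} are the dual variables of the north-west corner rule for Monge transportation problems~\cite{Hoffman}. The labels in Section~\ref{sec:flows} are related to max-plus eigenvectors of Monge matrices~\cite{IJ}. Recovering a structured matrix scale by scale from matrix-vector products is known in numerical linear algebra~\cite{LLY}. As far as we know, Lemma~\ref{lem:doubling}, the pruning rule and this construction of the flow are new.

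\section{Minimum Cuts and Dual Distances}
\label{sec:cuts}

Let $G=(V,E,c)$ be a simple undirected planar graph with $n\ge4$ vertices and non-negative real capacities, and let $s\ne t$ be two of its vertices. Additions, subtractions and comparisons take unit time. In linear time we embed $G$ in the sphere and triangulate it with edges of capacity zero. The dual graph $G_D$ is then cubic and has $O(n)$ vertices. The length of a dual edge is the capacity of the primal edge that it crosses.

\begin{theorem}[Henzinger {\it et al.}~\cite{HKRS}]
\label{thm:sssp}
A shortest path tree in a directed planar graph with non-negative lengths can be computed in linear time.
\end{theorem}

Choose distinct faces of $G$ incident to $s$ and to $t$, and let $\pi=f_0,\dots,f_k$ be a simple shortest path in $G_D$ from the first to the second. Extend $\pi$, inside the dual faces containing $s$ and $t$, to a simple curve $\gamma$ from the point $s$ to the point $t$. Cutting the sphere along $\gamma$ gives a disk, and turns $G_D$ into a graph $H$ drawn in this disk. Every vertex and edge of $\pi$ has two copies in $H$. We call the copies $a_i,b_i$ of the vertices $f_i$ {\it terminals}. They lie on the boundary of the disk in the cyclic order $a_0,\dots,a_k,b_k,\dots,b_0$.

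For $v\in V$, go once around the dual face containing $v$, keeping it on the left and using the copies that lie on its side of the cut. For $v=s,t$, start and end at $\gamma$. This gives a walk $W_v$ in $H$ with one step for each edge of $G$ at $v$. The walk is closed if $v\ne s,t$. The walk $W_s$ joins the two copies of $f_0$, and we name the sides so that it goes from $a_0$ to $b_0$. Every vertex of $H$ can reach a copy of $\pi$, and $W_s$ joins the two copies, so $H$ is connected. It has $O(n)$ vertices, each of degree at most three.

Write $\dist$ for distance in $H$, and put
\[
M[i,j]=\dist(a_i,b_j)\quad(0\le i,j\le k),\qquad \lambda=\min_i M[i,i].
\]
The next lemma is classical~\cite{ItaiShiloach,Reif}.

\begin{lemma}
\label{lem:cut}
A minimum $s$-$t$ cut has capacity $\lambda$. Given $i$ with $M[i,i]=\lambda$, such a cut can be found in $O(n)$ time.
\end{lemma}
\begin{proof}
Compute a simple shortest path $Q$ from $a_i$ to $b_i$. Push $Q$ slightly off the boundary of the disk, except at its ends, and glue the sphere back together. We get a simple closed curve that meets $\gamma$ only in a crossing at $f_i$, and so separates $s$ from $t$. This curve meets $G$ only in edges dual to edges of $Q$. Hence the vertices reachable from $s$ without these edges define an $s$-$t$ cut of capacity at most $\lambda$. No cut is smaller, because Lemma~\ref{lem:flow}, whose proof does not use the present lemma, gives a flow of value $\lambda$.
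\end{proof}

We will use the well-known Monge property of planar distances twice, once in $H$ and once inside clusters.

\begin{lemma}
\label{lem:monge}
Let $u,u',v_1,\dots,v_l$ occur in this cyclic order, in either direction, around a face of a connected undirected plane graph with non-negative lengths and distance function $D$. Then $D(u,v_j)-D(u',v_j)$ is non-increasing in $j$.
\end{lemma}
\begin{proof}
For $j<j'$, a shortest $u$-$v_j$ path and a shortest $u'$-$v_{j'}$ path have ends that alternate around the face, so they share a vertex. Exchanging their parts after this vertex gives $D(u,v_{j'})+D(u',v_j)\le D(u,v_j)+D(u',v_{j'})$.
\end{proof}

Applying the lemma to $a_{i'},a_i,b_0,\dots,b_k$, we see that
\begin{equation}
\label{eq:monge}
M[i',j]-M[i,j]\ \text{ is non-increasing in $j$ whenever $i<i'$.}
\end{equation}
By symmetry, the transpose of $M$ has the same property.

\subsection{Computing the Diagonal}

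Let $X$ be a set of terminals. An {\it $X$-search} receives real labels $x(u)$ on a non-empty subset of $X$, and returns
\[
\min_u\,\bigl(x(u)+\dist(u,v)\bigr)
\]
for every $v\in X$. Theorem~\ref{thm:sssp} gives these values in $O(n)$ time, even for all vertices $v$ of $H$: shift the labels to make them non-negative, and add a source outside the disk with an arc of length $x(u)$ to each labeled terminal $u$.

A search returns only minima. The following lemma lets us decide in advance which source attains each of them.

\begin{lemma}
\label{lem:staircase}
Let $i_1<\dots<i_q$ be rows of $M$ and let $j_0\le\dots\le j_q$ be columns. Define
\[
x_1=0,\qquad x_{p+1}=x_p+M[i_p,j_p]-M[i_{p+1},j_p]\quad(1\le p<q).
\]
Then, for $1\le p\le q$ and $j_{p-1}\le j\le j_p$,
\[
\min_l\,\bigl(x_l+M[i_l,j]\bigr)=x_p+M[i_p,j].
\]
\end{lemma}
\begin{proof}
Let $g_l(j)=x_l+M[i_l,j]$. The function $g_{l+1}-g_l$ is non-increasing by~\eqref{eq:monge}, and it vanishes at $j_l$. If $l<p$ then $j\ge j_l$, so $g_{l+1}(j)\le g_l(j)$. If $l\ge p$ then $j\le j_l$, so $g_{l+1}(j)\ge g_l(j)$. Thus $g_1(j)\ge\dots\ge g_p(j)\le\dots\le g_q(j)$.
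\end{proof}

Call the entries $M[i_p,j]$ with $j_{p-1}\le j\le j_p$ the $p$-th {\it segment}. The numbers $x_p$ depend only on the end entries of the segments. So if we know these end entries, and $X$ contains every $a_{i_p}$, we can run an $X$-search with labels $x(a_{i_p})=x_p$. Subtracting $x_p$ from the answer at $b_j$ gives $M[i_p,j]$, for all segments and all their columns $j$ with $b_j\in X$. Exchanging the roles of the $a_i$ and the $b_i$, we can read column segments in the same way.

For $h$ a power of two, let $I_h$ consist of $k$ and the multiples of $h$ in $[0,k]$, and let $X_h=\{a_i,b_i: i\in I_h\}$. The {\it $h$-band} consists of the entries $M[i,j]$ where $i$ and $j$ are equal or consecutive elements of $I_h$.

\begin{lemma}
\label{lem:doubling}
Given the $2h$-band, the $h$-band can be computed with five $X_h$-searches and $O(|I_h|)$ additional time.
\end{lemma}
\begin{proof}
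Let $j_0<\dots<j_q$ be the elements of $I_{2h}$, and let $z_p=\min(j_{p-1}+h,\,j_p)$ for $1\le p\le q$. Note that $z_1<\dots<z_q$. Consider, for each $p$, the $3\times3$ array of entries of $M$ with rows and columns $j_{p-1},z_p,j_p$. These arrays cover the $h$-band, and their corners belong to the $2h$-band. We fill all the arrays simultaneously, in the order
\[
\begin{pmatrix}\bullet&3&\bullet\\ 1&4&2\\ \bullet&5&\bullet\end{pmatrix}.
\]
The left columns of the arrays have known end entries, so one search completes all of them, by the transposed form of Lemma~\ref{lem:staircase} with $i_p=j_{p-1}$. A second search, with $i_p=j_p$, completes the right columns. Now every row of every array has known end entries. Three more searches, given by Lemma~\ref{lem:staircase} with $i_p=j_{p-1}$, with $i_p=z_p$ and with $i_p=j_p$, complete the rows.
\end{proof}

The minimum cut algorithm is now a loop.
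\begin{enumerate}
\item Let $h$ be the least power of two with $h\ge k$, so that $I_h=\{0,k\}$. Compute the $h$-band by one search from $a_0$ and one from $a_k$.
\item While $h>1$, halve $h$ and compute the $h$-band by Lemma~\ref{lem:doubling}.
\item The $1$-band contains the diagonal of $M$. Find a least diagonal entry and apply Lemma~\ref{lem:cut}.
\end{enumerate}
With Theorem~\ref{thm:sssp} alone this takes $O(n\log n)$ time. It remains to make the searches cheaper while $h$ is large.

\section{Cluster Partitions}
\label{sec:clusters}

Let $m=\lceil\log_2^2 n\rceil$; we make no attempt to optimize the powers of $m$ below. We may assume that $m^9\le n$, since otherwise $n$ is bounded by a constant. Fix a non-empty set $X$ of $O(n/m^9)$ terminals.

A {\it cluster} is a connected induced subgraph $P$ of $H$ with no vertex in $X$. Its {\it border} $\partial P$ is the set of its vertices that have a neighbor outside $P$. Its {\it dense distance graph} is the complete graph on $\partial P$ in which the length of $uv$ is the distance $D_P(u,v)$ within $P$. The next two lemmas are proved in Appendices~\ref{app:clusters} and~\ref{app:ddg}.

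\begin{lemma}
\label{lem:clusters}
In $O(n\log\log n)$ time one can find vertex-disjoint clusters such that
\begin{enumerate}
\item[(i)] each cluster has $O(m^3)$ border vertices, all on one face of the cluster;
\item[(ii)] only $O(n/m^3)$ vertices of $H$ are border vertices or lie in no cluster.
\end{enumerate}
\end{lemma}

\begin{lemma}
\label{lem:ddg}
The dense distance graphs of these clusters have total size $O(n)$ and can be computed in $O(n\log\log n)$ time.
\end{lemma}

Let $\overline H$ be obtained from $H$ by replacing every cluster with its dense distance graph. It has $O(n/m^3)$ vertices, including all of $X$. A path can enter or leave a cluster only at its border, so distances in $\overline H$ equal those in $H$. However, $\overline H$ may have $\Theta(n)$ edges, and a fast search must ignore most of them.

\subsection{Pruned Searches}

Split each border $\partial P$, in its cyclic order around the face, into $\lceil|\partial P|/m\rceil=O(m^2)$ {\it groups} of at most $m$ consecutive vertices. View each edge of $\overline H$ as two arcs. For every $u\in\partial P$ and every group $B$ of $P$ with $u\notin B$, reroute the arcs from $u$ to $B$ through a new node, the {\it gate} $(u,B)$. With $\mu=\min_{v\in B}D_P(u,v)$, the arc from $u$ to the gate has length $\mu$, and the arc from the gate to $v\in B$ has length $D_P(u,v)-\mu$. Lengths stay non-negative, and distances between the old vertices do not change. This graph is built once, in $O(n)$ time.

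\begin{lemma}
\label{lem:search}
After this preprocessing, an $X$-search takes $O(\frac nm\log n)=O(n/\log n)$ time.
\end{lemma}
\begin{proof}
Run Dijkstra's algorithm with a binary heap, starting from the given labels. For $u,v\in\partial P$ let $g_u(v)=d(u)+D_P(u,v)$, where $d(u)$ is the label with which $u$ leaves the heap. The gate $(u,B)$ leaves the heap with label $\min_B g_u$, and relaxing its outgoing arcs offers the label $g_u(v)$ to each $v\in B$.

For each ordered pair $A\ne B$ of groups of the same cluster, keep a list $L(A,B)$, initially empty. When a gate $(u,B)$ with $u\in A$ leaves the heap, apply the following rule.
\begin{quote}
If some $u'\in L(A,B)$ has $g_{u'}\le g_u$ at both the first and the last vertex of $B$, discard the gate. Otherwise, relax its outgoing arcs and append $u$ to $L(A,B)$.
\end{quote}
List the vertices of $\partial P\setminus A$ in cyclic order, starting just after $A$. Every group $B\ne A$ is an interval of this sequence. By Lemma~\ref{lem:monge} applied to $P$, for all $u,u'\in A$ the function $g_u-g_{u'}$ is monotone along the sequence. This gives both correctness and the time bound.

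If a gate is discarded because of $u'$, then $g_{u'}\le g_u$ on all of $B$ by monotonicity. The labels $g_{u'}(v)$ have already been offered, so the omitted relaxations would have changed nothing. Hence the search is correct.

For the time bound, suppose that $u'$ precedes $u$ in $L(A,B)$. Since $(u,B)$ was not discarded, $g_u-g_{u'}$ is negative somewhere in $B$. Since $(u',B)$ left the heap earlier, we have $\min_B g_{u'}\le\min_B g_u$, so $g_u-g_{u'}$ is non-negative at a vertex of $B$ minimizing $g_{u'}$. By monotonicity, for a given pair $(u',u)$ at most one group $B$ contains values of both kinds. Charge every list entry other than the first to the pair formed by its predecessor and itself. No pair is charged twice. So for a fixed $A$, the $O(m^2)$ lists $L(A,\cdot)$ have at most $O(m^2)+|A|^2=O(m^2)$ entries in total.

Each entry causes at most $m$ relaxations and is inspected in at most $m$ applications of the rule. This makes $O(m^3)$ operations per group $A$. A cluster with more than one group has at most $2|\partial P|/m$ groups, so only $O(n/m^4)$ groups have lists. The total is $O(n/m)$ operations.

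Finally, each of the $O(n/m^3)$ vertices of $\overline H$ has $O(m^2)$ outgoing arcs after the rerouting. So the numbers of nodes, lists and remaining relaxations are also $O(n/m)$. Each operation takes $O(\log n)$ time.
\end{proof}

\begin{theorem}
\label{thm:cut}
A minimum $s$-$t$ cut in an undirected planar graph with $n$ vertices and non-negative real capacities can be computed deterministically in $O(n\log\log n)$ time.
\end{theorem}
\begin{proof}
Let $h^*$ be the least power of two with $h^*\ge m^9$, and let $X=X_{h^*}$. Then $|X|\le 2(k/h^*+2)=O(n/m^9)$. Do the preprocessing of this section in $O(n\log\log n)$ time, and run the loop of Section~\ref{sec:cuts}. In the $O(\log n)$ rounds with $h\ge h^*$ we have $X_h\subseteq X$, so each of them takes $O(n/\log n)$ time by Lemma~\ref{lem:search}. There are at most $\log_2 h^*=O(\log\log n)$ other rounds. Each of these, as well as steps 1 and 3, takes $O(n)$ time by Theorem~\ref{thm:sssp}.
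\end{proof}

\section{Computing Maximum Flows}
\label{sec:flows}

A flow is a function $F$ on ordered pairs of adjacent vertices of $G$ with $F(v,w)=-F(w,v)$, with $|F(v,w)|\le c(vw)$, and with $\sum_w F(v,w)=0$ for $v\ne s,t$. Its value is $\sum_w F(s,w)$. As in~\cite{Hassin,HJ}, we obtain $F$ from the differences of a potential on the dual. The potential must jump by exactly $\lambda$ across $\pi$, and Lemma~\ref{lem:staircase} supplies its values there.

\begin{lemma}
\label{lem:flow}
Given the $1$-band, a flow of value $\lambda$ can be computed in $O(n)$ time.
\end{lemma}
\begin{proof}
Define $y_0=0$ and $y_{i+1}=y_i+M[i,i]-M[i+1,i]$, and label the terminals by
\[
x(a_i)=y_i,\qquad x(b_i)=y_i+\lambda .
\]
We claim that
\begin{equation}
\label{eq:lipschitz}
x(v)\le x(u)+\dist(u,v)\qquad\text{for all terminals $u,v$.}
\end{equation}
Let $u$ be a copy of $f_i$ and $v$ a copy of $f_j$. Suppose first that $u=a_i$ and $v=b_j$. Lemma~\ref{lem:staircase}, with $j_0=0$ and $i_p=j_p=p-1$ for $1\le p\le k+1$, gives $y_j+M[j,j]\le y_i+M[i,j]$. Since $\lambda\le M[j,j]$, the claim follows. In all other cases $x(v)-x(u)\le y_j-y_i$, because $\lambda\ge0$. By the triangle inequality, $|y_{l+1}-y_l|=|\dist(a_l,b_l)-\dist(a_{l+1},b_l)|$ is at most the length of the edge $f_lf_{l+1}$. Hence $y_j-y_i$ is at most the length of $\pi$ between $f_i$ and $f_j$. This is at most $\dist(u,v)$, because $\pi$ is a shortest path and every path in $H$ gives a walk of the same length in $G_D$. This proves~\eqref{eq:lipschitz}.

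With one search, compute $\phi(v)=\min_u\,(x(u)+\dist(u,v))$ for every vertex $v$ of $H$; this is McShane's extension formula~\cite{McShane}. Along any edge, $\phi$ changes by at most the length of the edge. By~\eqref{eq:lipschitz}, $\phi$ agrees with $x$ on the terminals. Thus $\phi(b_i)-\phi(a_i)=\lambda$ for all $i$, and $\phi$ changes by the same amount along the two copies of any edge of $\pi$.

For an edge $vw$ of $G$, let $F(v,w)$ be the increase of $\phi$ along the step of $W_v$ that corresponds to $vw$. Then $|F(v,w)|\le c(vw)$. The walk $W_w$ traverses the same edge of $H$, or its other copy, in the opposite direction, so $F(w,v)=-F(v,w)$. The sum $\sum_w F(v,w)$ telescopes along $W_v$. It equals $0$ for $v\ne s,t$, and $\phi(b_0)-\phi(a_0)=\lambda$ for $v=s$.
\end{proof}

This flow is maximum, since we have found a cut of capacity at most $\lambda$. It vanishes on the edges added by the triangulation. As the algorithm of Theorem~\ref{thm:cut} computes the $1$-band, we have proved the following.

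\begin{theorem}
A maximum $s$-$t$ flow in an undirected planar graph with $n$ vertices and non-negative real capacities can be computed deterministically in $O(n\log\log n)$ time.
\end{theorem}

\begin{thebibliography}{99}
\small

\bibitem{DKPW} D.~Das, E.~Kipouridis, M.~Probst Gutenberg and C.~Wulff-Nilsen. A simple algorithm for multiple-source shortest paths in planar digraphs. In {\it Proc.\ SOSA}, 2022. arXiv:2111.07360.

\bibitem{Erickson} J.~Erickson. Minimum cuts. Lecture notes on computational topology, University of Illinois, 2023.

\bibitem{EFL} J.~Erickson, K.~Fox and L.~Lkhamsuren. Holiest minimum-cost paths and flows in surface graphs. In {\it Proc.\ STOC}, 2018.

\bibitem{FR} J.~Fakcharoenphol and S.~Rao. Planar graphs, negative weight edges, shortest paths, and near linear time. {\it J.\ Comput.\ Syst.\ Sci.} 72, 2006.

\bibitem{FGMPP} A.~Filtser, G.~Goranci, A.~Momeni, N.~Patel and M.~Probst Gutenberg. Fully dynamic all-pairs min cuts on planar graphs via planar pattern emulators. arXiv:2610.38730, 2026.

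\bibitem{FF} L.~R. Ford and D.~R. Fulkerson. Maximal flow through a network. {\it Canad.\ J.\ Math.} 8, 1956.

\bibitem{Frederickson} G.~N. Frederickson. Fast algorithms for shortest paths in planar graphs, with applications. {\it SIAM J.\ Comput.} 16, 1987.

\bibitem{Hassin} R.~Hassin. Maximum flow in $(s,t)$ planar networks. {\it Inform.\ Process.\ Lett.} 13, 1981.

\bibitem{HJ} R.~Hassin and D.~B. Johnson. An $O(n\log^2 n)$ algorithm for maximum flow in undirected planar networks. {\it SIAM J.\ Comput.} 14, 1985.

\bibitem{HKRS} M.~R. Henzinger, P.~Klein, S.~Rao and S.~Subramanian. Faster shortest-path algorithms for planar graphs. {\it J.\ Comput.\ Syst.\ Sci.} 55, 1997.

\bibitem{Hoffman} A.~J. Hoffman. On simple linear programming problems. In {\it Convexity}, Proc.\ Sympos.\ Pure Math.\ 7, 1963.

\bibitem{IJ} A.~A. Imaev and R.~P. Judd. Computing an eigenvector of an inverse Monge matrix in max-plus algebra. {\it Discrete Appl.\ Math.} 158, 2010.

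\bibitem{ItaiShiloach} A.~Itai and Y.~Shiloach. Maximum flow in planar networks. {\it SIAM J.\ Comput.} 8, 1979.

\bibitem{INSW} G.~F. Italiano, Y.~Nussbaum, P.~Sankowski and C.~Wulff-Nilsen. Improved algorithms for min cut and max flow in undirected planar graphs. In {\it Proc.\ STOC}, 2011.

\bibitem{IS} G.~F. Italiano and P.~Sankowski. Improved minimum cuts and maximum flows in undirected planar graphs. arXiv:1011.2843, 2010.

\bibitem{Klein} P.~N. Klein. Multiple-source shortest paths in planar graphs. In {\it Proc.\ SODA}, 2005.

\bibitem{LLY} L.~Lin, J.~Lu and L.~Ying. Fast construction of hierarchical matrix representation from matrix-vector multiplication. {\it J.\ Comput.\ Phys.} 230, 2011.

\bibitem{McShane} E.~J. McShane. Extension of range of functions. {\it Bull.\ Amer.\ Math.\ Soc.} 40, 1934.

\bibitem{Reif} J.~H. Reif. Minimum $s$-$t$ cut of a planar undirected network in $O(n\log^2 n)$ time. {\it SIAM J.\ Comput.} 12, 1983.

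\bibitem{Tarjan} R.~E. Tarjan. Depth-first search and linear graph algorithms. {\it SIAM J.\ Comput.} 1, 1972.

\bibitem{WN} C.~Wulff-Nilsen. Min $st$-cut of a planar graph in $O(n\log\log n)$ time. arXiv:1007.3609, 2010.

\end{thebibliography}

\appendix

\section{Construction of the Clusters: Proof of Lemma~\ref{lem:clusters}}
\label{app:clusters}

We start from a division that makes no promise about faces or connectivity.

\begin{theorem}[Frederickson~\cite{Frederickson}]
\label{thm:division}
Given an $N$-vertex planar graph of maximum degree three and $2\le r\le N$, one can cover its vertices by $O(N/r)$ regions in $O(N\log r+\frac{N}{\sqrt r}\log N)$ time, so that the ends of each edge lie in a common region, and each region has $O(r)$ vertices, of which $O(\sqrt r\,)$ are shared with other regions.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:clusters}]
Apply Theorem~\ref{thm:division} to $H$ with $r=m^6$. This takes $O(n\log\log n)$ time. Let $S$ consist of the shared vertices, together with all vertices of every region that contains an unshared vertex of $X$. Then $X\subseteq S$ and $|S|=O(n/m^3+m^6|X|)=O(n/m^3)$. A component $K$ of $H-S$ lies in a single region, and so do its neighbors. This region was not added to $S$, so the neighbors of $K$ are among its shared vertices. Hence $O(m^3)$ edges leave $K$.

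Let $H^+$ be the connected plane graph obtained by adding a vertex $o$ outside the disk and joining it to $X$. For each component $K$, let $\widehat K$ consist of $K$ and all vertices that $K$ separates from $o$ in $H^+$. Then $\widehat K$ is connected and avoids $X$, so it induces a cluster. Every edge leaving $\widehat K$ joins $K$ to $S$, so there are $O(m^3)$ border vertices. Moreover, $H^+-\widehat K$ is connected. It therefore lies in a single face of the cluster, as do the edges leaving the cluster, and all border vertices are on this face. Thus every $\widehat K$ satisfies~(i).

We output the maximal sets $\widehat K$. To find them, contract each $K$ to a node and run a depth-first search from $o$. The set $\widehat K$ consists of the node $K$ and those subtrees of its children that have no edge to a proper ancestor of $K$. This is the usual test for cut vertices~\cite{Tarjan}. Since each $\widehat K$ is a node together with whole subtrees of its children, any two of these sets are nested or disjoint, and one pass down the tree lists the maximal ones in $O(n)$ time. A walk around the face entered by an outgoing edge then lists the border of each cluster in cyclic order; a repeated vertex is listed at its first occurrence.

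The clusters cover $H-S$, and every border vertex has a neighbor in $S$. So at most $4|S|=O(n/m^3)$ vertices are counted in~(ii).
\end{proof}

\section{Distances Inside Clusters: Proof of Lemma~\ref{lem:ddg}}
\label{app:ddg}

Our clusters can be large. This does no harm, because the logarithm in the following bound depends only on the size of the face.

\begin{theorem}[Das {\it et al.}~\cite{DKPW}]
\label{thm:mssp}
Given an $N$-vertex plane graph with non-negative lengths and a face with $\ell\ge3$ vertices, one can build in $O(N\log\ell)$ time a structure that returns the distance from any vertex of this face to any vertex of the graph in $O(\log\ell)$ time.
\end{theorem}

Their algorithm is presented for unique shortest paths. Uniqueness can be enforced deterministically, at constant overhead, by lexicographic perturbation~\cite{EFL}.

\begin{proof}[Proof of Lemma~\ref{lem:ddg}]
By Lemma~\ref{lem:clusters}, $\sum_P|\partial P|^2=O(m^3)\cdot O(n/m^3)=O(n)$, which bounds the total size. If $|\partial P|\le2$, use Theorem~\ref{thm:sssp}. Otherwise, inside the face of $P$ that carries $\partial P$, attach a new vertex to each border vertex by an edge of length zero. Join the new vertices in a cycle, with each edge longer than all of $P$ together. This creates a face with $|\partial P|$ vertices and no shortcuts. Theorem~\ref{thm:mssp} now gives all distances $D_P(u,v)$ between border vertices in $O((|P|+|\partial P|^2)\log m)$ time. Since the clusters are disjoint, the total is $O(n\log m)=O(n\log\log n)$.
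\end{proof}

\end{document}
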